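\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\Rightarrow}

\title[The strong Erd\H{o}s-Hajnal property]{Small Tournaments, Forests and the Strong Erd\H{o}s-Hajnal Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tournament $H$ has the strong Erd\H{o}s-Hajnal property if every $H$-free tournament has two sets of linear size, one complete to the other. Berger, Choromanski, Chudnovsky and Zerbib proved this for the regular five-vertex tournament. We prove it for every tournament with at most six vertices, which is best possible, and for every tournament that can be ordered with at most three backedges. This settles the cases of these two statements left open by Chudnovsky, Scott, Seymour and Spirkl. We also disprove their conjecture that every tournament with a forest of backedges has the property.
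\end{abstract}

\maketitle

\section{Introduction}

A tournament is {\em $H$-free} if it has no subtournament isomorphic to $H$. For disjoint vertex sets $D,E$ we write $D\To E$ if every arc between them goes from $D$ to $E$. A tournament $H$ has the {\em strong Erd\H{o}s-Hajnal property} if there is $\eps>0$ such that every $H$-free tournament $T$ with $|T|\ge2$ has sets $D\To E$ with $|D|,|E|\ge\eps|T|$. This property passes to subtournaments of $H$ and to the reverse of $H$. It implies that $H$-free tournaments have transitive subtournaments of polynomial size. That the latter holds for every $H$ is the form of the Erd\H{o}s-Hajnal Conjecture \cite{EH} found in \cite{APS}.

In \cite{BCCZ} the strong property was proved for $C_5$, the regular tournament on five vertices. Given an ordering of the vertices of a tournament, a {\em backedge} is an arc from a later vertex to an earlier one. Chudnovsky, Scott, Seymour and Spirkl \cite{PP10} showed that a tournament with the strong property has an ordering whose backedges form a forest, and proposed the converse.

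\begin{conjecture}[\cite{PP10}]\label{conj}
Every tournament with an ordering whose backedges form a forest has the strong Erd\H{o}s-Hajnal property.
\end{conjecture}

Let $P_7^-$ be the Paley tournament $P_7$ with one vertex deleted. It has an ordering $1,\dots,6$ with backedges $14,16,36,25$. Let $H_6$ be the tournament with backedges $14,16,26,35$. The following extension of the theorem of \cite{BCCZ} is 1.6 and 1.7 of \cite{PP10}.

\begin{theorem}[\cite{PP10}]\label{known}
A tournament $H$ has the strong Erd\H{o}s-Hajnal property if
\begin{enumerate}
\item[(i)] $|H|\le6$, and $H$ is not $P_7^-$, $H_6$ or the reverse of $H_6$; or
\item[(ii)] $H$ has an ordering with at most three backedges, and these are not $ad,ae,be$ for vertices $a<b<c<d<e$.
\end{enumerate}
\end{theorem}

Further infinite families were treated by Zayat \cite{Z1,Z2}. For $P_7^-$, transitive subtournaments of polynomial size were obtained in \cite{NSS}. Here we remove all the exceptions from Theorem~\ref{known}.

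\begin{theorem}\label{small}
Every tournament with at most six vertices, and every tournament with an ordering that has at most three backedges, has the strong Erd\H{o}s-Hajnal property.
\end{theorem}

The number six is best possible, since $P_7$ does not have the property \cite{PP10}. The main step concerns an infinite family. For a permutation $\pi$ of $\{1,\dots,t\}$ and $r\ge0$, let $H(\pi,r)$ be the tournament with ordering
$$a,\ x_1,\dots,x_t,\ b,\ c_1,\dots,c_r,\ d,\ y_1,\dots,y_t,\ e$$
and backedges $ad,ae,be$ and $x_iy_{\pi(i)}$ for $1\le i\le t$. We get $C_5$ when $(t,r)=(0,1)$, and $P_7^-$ when $(t,r)=(1,0)$.

\begin{theorem}\label{main}
Every $H(\pi,r)$ has the strong Erd\H{o}s-Hajnal property.
\end{theorem}

In the other direction we show that Conjecture~\ref{conj} is false.

\begin{theorem}\label{counter}
There is a tournament on $243$ vertices that does not have the strong Erd\H{o}s-Hajnal property, but has an ordering whose backedges form $81$ disjoint three-vertex paths.
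\end{theorem}

The analogous conjecture about $\chi$-boundedness of tournaments is also false; see \cite{AC}. We do not know a characterization of the tournaments with the strong property, or the size of a smallest counterexample to Conjecture~\ref{conj}.

\section{Regularity tools}

Let $(B_1,\dots,B_k)$ be a sequence of disjoint nonempty vertex sets in a tournament. For $i<j$, we say that $u\in B_i$ and $v\in B_j$ are {\em linked}, or that $uv$ is a {\em link}, if the arc between them goes from $v$ to $u$. We write $N_Y(S)$ for the set of vertices of $Y$ linked to some vertex of $S$, and say that these vertices are linked to $S$. The sequence is {\em $\lambda$-smooth} if for all $i\ne j$ every vertex of $B_i$ is linked to at most $\lambda|B_j|$ vertices of $B_j$.

The {\em density} of a pair $(X,Y)$ is its number of links divided by $|X||Y|$. If the density is at most $\lambda$, then at most a fraction $\lambda/\mu$ of either set is linked to more than a fraction $\mu$ of the other. We use this without comment.

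The next lemma is Theorem 2.2 of \cite{BCCZ}, applied to a tournament that contains $H$ and has at least $1/\lambda$ vertices.

\begin{lemma}\label{smooth}
For all $H$, $K$ and $\lambda>0$ there is $\delta>0$ such that every $H$-free tournament $T$ with $|T|\ge1/\delta$ contains a $\lambda$-smooth sequence of $K$ sets, each of size at least $\delta|T|$.
\end{lemma}

We also need a standard version for pairs.

\begin{lemma}\label{sparse}
Let $V(H)$ be the union of two transitive sets, and let $\lambda>0$. There is $\delta>0$ such that every pair $(X,Y)$ of density at most $1/2$ in an $H$-free tournament has a $\lambda$-smooth subpair $(X',Y')$ with $|X'|\ge\delta|X|$ and $|Y'|\ge\delta|Y|$.
\end{lemma}

\begin{proof}
If one of the sets, say $X$, has bounded size, take a vertex of $X$ linked to at most half of $Y$, and the vertices of $Y$ not linked to it. Otherwise, for any fixed $\eta>0$, the regularity lemma gives an $\eta$-regular subpair $(X_0,Y_0)$ of density at most $2/3$ that contains a constant fraction of each side. If its density is at most $\lambda/4$, delete the vertices linked to more than a fraction $\lambda/2$ of the other side. What remains is $\lambda$-smooth.

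Suppose that the density is larger. By Lemma~\ref{smooth}, each of $X_0,Y_0$ contains a $\lambda'$-smooth sequence of $|H|$ sets, where $\lambda'$ is much smaller than $(\lambda/10)^{|H|}/|H|$. If $\eta$ is small, then every pair formed by one set from each sequence is regular, with density between $\lambda/5$ and $3/4$. Now embed the two transitive parts of $H$ in the two sequences, one vertex at a time. A typical choice keeps at least a fraction $\lambda/10$ of the candidates in each set of the other sequence, and removes at most a fraction $\lambda'$ of each set of its own. So we find $H$, a contradiction.
\end{proof}

\section{Lemmas on coherent pairs}

A pair $(X,Y)$ is {\em $(p,q)$-coherent} if there are no $D\subseteq X$ and $E\subseteq Y$ with $D\To E$, $|D|\ge p|X|$ and $|E|\ge q|Y|$. A set $U$ with $|U|\ge2$ is {\em $(p,q)$-coherent} if there are no $D,E\subseteq U$ with $D\To E$, $|D|\ge p|U|$ and $|E|\ge q|U|$. We shorten $(p,p)$-coherent to {\em $p$-coherent}.

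Coherent objects are large. Let $p,q\le1/4$. Taking $D$ or $E$ to be a single vertex shows that a $(p,q)$-coherent pair of density at most $1/2$ has $|X|>1/p$ and $|Y|>1/q$. Likewise a $(p,q)$-coherent set has more than $\max(1/p,1/q)$ vertices.

The following expansion lemma is standard. It also holds with the two sides exchanged.

\begin{lemma}\label{expand}
If $(X,Y)$ is $(p,1/2)$-coherent, then there is $X'\subseteq X$ with $|X'|\ge(1-p)|X|$ such that every $S\subseteq X'$ satisfies
$$\frac{|N_Y(S)|}{|Y|}\ge\min\left(\frac{|S|}{4p|X|},\frac12\right).$$
\end{lemma}

\begin{proof}
Choose $S_0\subseteq X$ maximal with $|S_0|\le2p|X|$ and $|N_Y(S_0)|/|Y|\le|S_0|/(4p|X|)$. Coherence gives $|S_0|<p|X|$. Let $X'=X\setminus S_0$. The inequality follows from the maximality of $S_0$ if $|S|\le p|X|$, and from coherence otherwise.
\end{proof}

The hypothesis of the next lemma says that neighborhoods are nested. This condition appears in Claim 4.1 of \cite{BCCZ}, and for totally balanced matrices in \cite{KPT}. We use it in a different way, to improve coherence.

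\begin{lemma}\label{square}
Let $\eta\le1/4$, and let $(X_1,X_2,Y_1,Y_2)$ be a sequence in which every pair $(X_i,Y_j)$ is $\eta$-coherent. Suppose that for all $a\in X_1$, $b\in X_2$, $d\in Y_1$ and $e\in Y_2$, if $ad,ae,be$ are links then so is $bd$. Then there are $X_2'\subseteq X_2$ and $Y_1'\subseteq Y_1$, each of at least half the size, such that $(X_2',Y_1')$ is $8\eta^2$-coherent.
\end{lemma}

\begin{proof}
Obtain $X_2'$ from Lemma~\ref{expand} applied to $(X_2,Y_2)$, and $Y_1'$ from the same lemma applied to $(X_1,Y_1)$. Let $S\subseteq X_2'$ and $S'\subseteq Y_1'$ each have relative size at least $8\eta^2$. Then $|N_{Y_2}(S)|\ge\eta|Y_2|$ and $|N_{X_1}(S')|\ge\eta|X_1|$. So there is a link $ae$ between these two sets, and the hypothesis gives a link between $S$ and $S'$.
\end{proof}

This is already enough for $H_6$.

\begin{lemma}\label{H6}
$H_6$ has the strong Erd\H{o}s-Hajnal property.
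\end{lemma}

\begin{proof}
In the ordering $2,4,1,5,3,6$, the backedges of $H_6$ join the positions $13,16,36,25$. Suppose that $T$ is $H_6$-free and $\eps$-coherent, where $\eps$ is sufficiently small, and let $\eta=\sqrt\eps$. By Lemma~\ref{smooth}, $T$ has an $\eta$-coherent pair $(X,Y)$ of density at most $1/2$. Choose one with $|X|+|Y|$ minimum.

Apply Lemma~\ref{sparse}, and then Lemma~\ref{smooth} inside each side. This gives a $\frac1{100}$-smooth sequence $(X_1,\dots,X_4,Y_1,\dots,Y_4)$ with $X_i\subseteq X$ and $Y_j\subseteq Y$, in which every pair $(X_i,Y_j)$ is $C\eta$-coherent for an absolute constant $C$. Since $8C^2\eta^2\le\eta$, the minimality of $(X,Y)$ shows that the hypothesis of Lemma~\ref{square} fails for $(X_1,X_3,Y_1,Y_4)$. So there are $a\in X_1$, $b\in X_3$, $d\in Y_1$ and $e\in Y_4$ such that $ad,ae,be$ are links and $bd$ is not. From the other four sets delete all vertices linked to one of $a,b,d,e$.

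Suppose that $de$ or $ab$ is a link. Choose a link $pq$ with $p\in X_2$ and $q\in Y_3$, and choose $w\in Y_2$ linked to neither $p$ nor $q$. Then $(a,p,d,w,q,e)$ or $(a,p,b,w,q,e)$ is a copy of $H_6$ in the ordering above. Otherwise choose a link $cq$ with $c\in X_4$ and $q\in Y_3$. Then $(a,b,c,d,q,e)$ is a copy of $H_6$ in its original ordering. In both cases we have a contradiction.
\end{proof}

\section{Lemmas on a minimal counterexample}\label{secmin}

In this section and the next, $H=H(\pi,r)$, and we assume that Theorem~\ref{main} fails for $H$. All constants depend only on $|H|$, and $\eps>0$ is chosen last and sufficiently small. Let $T$ be an $H$-free $\eps$-coherent tournament with as few vertices as possible. The reverse of $H$ has the same form as $H$, so everything we prove about $T$ also holds for its reverse. Applying the minimality of $T$ twice gives the following fact.

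\medskip\noindent
$(*)$ {\em Every proper subset $X$ of $V(T)$ with $|X|\ge2/\eps$ contains a sequence of four sets with no links, each of size at least $\eps^2|X|$.}
\medskip

Our goal is Lemma~\ref{miss}, which finds a set of polynomial relative size with no links to a constant fraction of a given set.

We first deal with the vertices of $H$ other than $a,b,d,e$. Fix a sufficiently small constant $\lambda_0\le1/10$. A {\em frame} is a sequence $(P,R,Q)$ of sets of size at least $1/\lambda_0$ such that each of its three pairs has density at most $\lambda_0$, and $(P,Q)$ is $\lambda_0$-coherent.

\begin{lemma}\label{frame}
Let $(P,R,Q)$ be a frame. Suppose that in the sequence $(a,P,b,R,d,Q,e)$ each of the vertices $a,b,d,e$ is linked to at most a tenth of each of $P,R,Q$. If $ad,ae,be$ are links, then so is one of $ab,bd,de$.
\end{lemma}

\begin{proof}
Suppose not. Let $\mu=1/(10|H|)$. Delete from $P,R,Q$ the vertices linked to $a$, $b$, $d$ or $e$. By Lemma~\ref{smooth}, the remainders contain $\mu$-smooth sequences $(P_1,\dots,P_t)$, $(R_1,\dots,R_r)$ and $(Q_1,\dots,Q_t)$ of relative size at least $\delta/2$, where $\delta$ does not depend on $\lambda_0$. Two sets from different sequences have density at most $4\lambda_0/\delta^2$. So after discarding at most a tenth of each set, every remaining vertex is linked to at most a fraction $\mu$ of each other set.

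Now choose a link $x_iy_{\pi(i)}$ between $P_i$ and $Q_{\pi(i)}$ for each $i$ in turn, and then a vertex $c_j\in R_j$ for each $j$, always avoiding links to earlier choices. At least half of each unused set is available at every step, so this is possible by coherence. We obtain $H$, a contradiction.
\end{proof}

\begin{lemma}\label{zoom}
No pair in $T$ of density at most $1/2$ is $\eps^5$-coherent.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be such a pair with $|X|+|Y|$ minimum. Then $|X|,|Y|>\eps^{-5}$. Let $\lambda=\lambda_0/200$, and let $(X',Y')$ be a $\lambda$-smooth subpair given by Lemma~\ref{sparse}. Use $(*)$ to find $(X_1,P,X_2,R)$ in $X'$. At least half of the vertices of $Y'$ are linked to at most a fraction $8\lambda$ of each of these four sets. Among those vertices, use $(*)$ to find a sequence $(Y_1,Q,Y_2)$ with no links. Finally, delete from $X_1$ and $X_2$ the vertices linked to more than a tenth of $Q$; at least half of each set remains.

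All seven sets have relative size at least $c\eps^2$ in $X$ or $Y$, for a constant $c>0$. Hence $(P,R,Q)$ is a frame, and every pair $(X_i,Y_j)$ is $\eps^3/c$-coherent. Since $X_1\To X_2$ and $Y_1\To Y_2$, Lemma~\ref{frame} gives the hypothesis of Lemma~\ref{square}. We obtain a smaller pair, of density at most $32\lambda$, which is $8\eps^6/c^2$-coherent. This contradicts the choice of $(X,Y)$.
\end{proof}

The next lemma transfers coherence from a pair to the inside of its second set.

\begin{lemma}\label{transfer}
For every $\tau>0$ there is $0<\tau'\le\lambda_0$ with the following property. Let $\zeta\le\eps^9$, and let $Y_1,Y_2$ be disjoint or equal. Suppose that for $i=1,2$ the pair $(X,Y_i)$ is $(\zeta,\tau')$-coherent, and every vertex of $X$ is linked to at most $\tau'|Y_i|$ vertices of $Y_i$. Then there are $Y_i'\subseteq Y_i$ with $|Y_i'|\ge|Y_i|/2$ such that the sets $Y_1',Y_2'$ are $(\zeta\eps^{-8},\tau)$-coherent. If $Y_1\ne Y_2$, then so are the pairs $(Y_1',Y_2')$ and $(Y_2',Y_1')$.
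\end{lemma}

\begin{proof}
We have $|X|>1/\zeta$ and $|Y_i|>1/\tau'$. Use $(*)$ to find $(X_1,P,X_2,R)$ in $X$. The pair $(X_1,Y_i)$ is $(1/2,\tau')$-coherent. Apply Lemma~\ref{expand} to $Y_i$, and also delete the vertices linked to more than a fraction $16\tau'$ of one of $X_1,P,X_2,R$. This leaves $Y_i'$ with $|Y_i'|\ge|Y_i|/2$ such that
$$|N_{X_1}(S)|/|X_1|\ge|S|/(2|Y_i|)\qquad\text{for all }S\subseteq Y_i'.$$

Suppose that $D\To E$, where $D\subseteq Y_i'$, $E\subseteq Y_j'$, $|D|\ge\zeta\eps^{-8}|Y_i'|$ and $|E|\ge\tau|Y_j'|$; possibly $i=j$. By Lemma~\ref{smooth}, $E$ contains a $\lambda_0$-smooth pair $(Q,E')$ of sets of size at least $c|Y_j|$, where $c>0$ depends on $\tau$ but not on $\tau'$. Take $\tau'$ much smaller than $c\lambda_0$. Then $(P,R,Q)$ is a frame, and Lemma~\ref{frame} applies to all $a\in X_1$, $b\in X_2$, $d\in D$ and $e\in E'$. Neither $ab$ nor $de$ is a link. So if $ad,ae,be$ are links, then $bd$ is a link.

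Let $S\subseteq X_2$ and $S'\subseteq D$ have relative size at least $\eps^5$. Then $|S|\ge\eps^7|X|\ge\zeta|X|$, and
$$|N_{X_1}(S')|\ge\tfrac14\zeta\eps^{-3}|X_1|\ge\zeta|X|.$$
Each of $S$ and $N_{X_1}(S')$ is therefore linked to all but $\tau'|Y_j|$ vertices of $E'$. Some $e\in E'$ is linked to both, and hence there is a link between $S$ and $S'$. Thus $(X_2,D)$ is $\eps^5$-coherent. Its density is at most $16\tau'$, contrary to Lemma~\ref{zoom}.
\end{proof}

Next we find a coherent pair $(V,A)$ together with a set $Z$ between them that is linked to neither.

\begin{lemma}\label{junction}
For every $\tau>0$ there are $0<\sigma\le1/4$ and $C\ge1$ with the following property. Let $\xi\le\eps^C$, and let $U\subseteq V(T)$ be $(\xi,\sigma)$-coherent or $(\sigma,\xi)$-coherent. Then, in $T$ or in its reverse, $U$ contains a sequence $(V,P,Z,R,A)$ of sets of size at least $\xi^3|U|$ such that
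\begin{enumerate}
\item[(i)] $V\To Z$ and $Z\To A$;
\item[(ii)] $|P|,|R|\ge1/\lambda_0$, and every vertex of the sequence is linked to at most a fraction $\lambda_0$ of $P$ and of $R$;
\item[(iii)] the set $V$ and the pair $(V,A)$ are $(\xi^{1/C},\tau)$-coherent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=|U|$; then $n>1/\xi$. Call a pair $(X,Y)$ in $U$ {\em admissible} if its density is at most $1/2$ and $|X|,|Y|\ge\eps^6n$. For such a pair, let $m^+(X,Y)$ be the maximum of $|E|/|Y|$ over all $D\subseteq X$ and $E\subseteq Y$ with $D\To E$ and $|D|\ge\xi n$. Let $m^-(X,Y)$ be the maximum of $|D|/|X|$ over all such $D\To E$ with $|E|\ge\xi n$ instead. By Lemma~\ref{zoom}, both numbers are at least $\eps^5$.

Choose an admissible pair and a sign that minimize
$$\varphi=\frac{m^\pm(X,Y)}{\min(|X|,|Y|)}.$$
Reversing $T$ if necessary, assume that the sign is $+$, and put $m=m^+(X,Y)$. Lemma~\ref{smooth} gives an admissible pair of sets of size at least $\delta_1n$, with $\delta_1$ constant. Since $U$ is coherent, this pair shows that $\varphi\le\sigma/(\delta_1^2n)$. So $m\le\sigma/\delta_1^2$, and for small $\sigma$ we have $\min(|X|,|Y|)=m/\varphi\ge\eps^5n$. The minimality of $\varphi$ now gives:

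\medskip\noindent
(1) {\em Let $\kappa\ge\eps$. Every pair in $U$ of density at most $1/2$ whose sets have size at least $\kappa|Y|$ satisfies $m^+,m^-\ge\kappa m$.}
\medskip

Take $\tau'$ from Lemma~\ref{transfer}, and put $\lambda=\tau'/16$. Lemma~\ref{sparse} gives a $\lambda$-smooth subpair $(X_0,Y_0)$ of $(X,Y)$ with relative sizes at least $\delta$. Choose $\sigma$ so small that $m\le\delta/4$. Let $\kappa>0$ be a small constant, specified below, and put
$$I=\lceil1/(\tau'\kappa^2)\rceil+1,\qquad\zeta=\xi^{1/(4I)},\qquad C=80I.$$

Starting with $E_0=\emptyset$, we try to construct $X_i\subseteq X_0$ and $E_i\subseteq Y_0$ for $i\le I$ such that
$$X_i\To E_i,\qquad|X_i|\ge(\zeta/2)^i|X_0|,\qquad|E_i|\ge i\tau'\kappa^2m|Y|.$$
These conditions imply $|X_i|\ge\xi n$, and hence $|E_i|\le m|Y|$. So the construction cannot reach $i=I$.

Suppose that $X_i$ and $E_i$ are given. At least half of the vertices of $Y_0$ lie outside $E_i$ and are linked to at most $4\lambda|X_i|$ vertices of $X_i$. Among them, Lemma~\ref{smooth} gives a $\lambda_0$-smooth sequence $(B_1,P,B_2,R,B_3)$ of sets of size at least $3\kappa|Y|$. This specifies $\kappa$.

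Apply (1) repeatedly to $B_1$ and the part of $B_2$ not yet covered. We cover at least two thirds of $B_2$ by disjoint sets $G$ of size at least $\xi n$, each with a set $V_G\subseteq B_1$ such that $V_G\To G$ and $|V_G|\ge\kappa^2m|Y|$. In the same way we cover at least two thirds of $B_2$ by disjoint sets $G'$ of size at least $\xi n$, each with a set $A_{G'}\subseteq B_3$ such that $G'\To A_{G'}$ and $|A_{G'}|\ge\kappa^2m|Y|$. Each family has at most $1/\xi$ members. So some $Z=G\cap G'$ has size at least $\xi^2|B_2|/3\ge\xi^3n$. Put $V=V_G$ and $A=A_{G'}$.

Let $X^*$ consist of the vertices of $X_i$ linked to at most a fraction $\tau'$ of $V$ and of $A$. Then $|X^*|\ge|X_i|/2$. Suppose that one of $(X^*,V)$, $(X^*,A)$ is not $(\zeta,\tau')$-coherent, as witnessed by $D\To E$. Then we continue with $X_{i+1}=D$ and $E_{i+1}=E_i\cup E$.

So at some step both pairs are $(\zeta,\tau')$-coherent. Replace $V$ and $A$ by the subsets given by Lemma~\ref{transfer}. Since $\zeta\le\eps^{20}$, we have $\zeta\eps^{-8}\le\xi^{1/C}$, and so (iii) holds. Conditions (i) and (ii) hold by construction, and the sets $V,P,R,A$ have size at least $\eps^{11}n\ge\xi^3n$.
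\end{proof}

\begin{lemma}\label{noset}
There are constants $\sigma>0$ and $C$ such that no subset of $V(T)$ is $(\eps^C,\sigma)$-coherent or $(\sigma,\eps^C)$-coherent.
\end{lemma}

\begin{proof}
Let $\theta$ be the constant $\tau'$ of Lemma~\ref{transfer} for $\tau=1/2$. Let $\lambda=\theta/100$, and take $\delta$ from Lemma~\ref{smooth} for $K=3$ and $\lambda$. Put $\sigma_6=1$ and $\xi_6=\eps$. For $i=5,\dots,1$, put $\tau_i=\delta\lambda\sigma_{i+1}$, take $\sigma_i,C_i$ from Lemma~\ref{junction} for $\tau_i$, and put $\xi_i=\xi_{i+1}^{20C_i}$. Then $\xi_1$ is a constant power of $\eps$. Suppose that $U_1$ is $(\xi_1,\sigma_1)$-coherent or $(\sigma_1,\xi_1)$-coherent.

For $i=1,\dots,5$, apply Lemma~\ref{junction} to $U_i$ to obtain $J_i=(V_i,P_i,Z_i,R_i,A_i)$, in $T$ or in its reverse. In that same tournament, $V_i$ and $(V_i,A_i)$ are $(\xi_{i+1}^{20},\tau_i)$-coherent, and $V_i$ contains a $\lambda$-smooth sequence $(U_{i+1},Q_i,W_i)$ of sets of size at least $\delta|V_i|$. The set $U_{i+1}$ is $(\xi_{i+1},\sigma_{i+1})$-coherent there, so the process can continue. For $j>i$, every set of $J_j$ lies in $U_{i+1}$ and has size at least
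\begin{equation}\tag{2}
(\delta\xi_{i+1}^3)^{j-i}|V_i|\ge\xi_{i+1}^{13}|V_i|.
\end{equation}

For three indices $i<j<k$ the sequences were obtained in the same tournament, which we may assume is $T$. Write $Q=Q_i$ and $W=W_i$. By (2) and the coherence of $V_i$, every set of $J_j$ or $J_k$ forms an $(\eps,\lambda)$-coherent pair with $Q$ and with $W$. In particular, $(P_j,R_j,Q)$ and $(P_k,R_k,Q)$ are frames.

Delete the following vertices from $W$: those not linked to $Z_j$; those not linked to $Z_k$; those linked to more than a fraction $\theta$ of one of $P_j,R_j,A_j,P_k,R_k,A_k$; and those removed by Lemma~\ref{expand} applied to $(V_k,W)$. The remaining set $W'$ has size at least $|W|/2$.

\medskip\noindent
(3) {\em Let $l\in\{j,k\}$, $x\in V_l$, $x'\in A_l$ and $y\in W'$. If $xy$ and $xx'$ are links, then $x'y$ is a link.}
\medskip

Indeed, choose $b\in Z_l$ linked to $y$. Neither $xb$ nor $bx'$ is a link, so (3) follows from Lemma~\ref{frame} applied to $(x,P_l,b,R_l,x',Q,y)$.

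\medskip\noindent
(4) {\em The pairs $(A_k,W')$ and $(A_j,W')$ are $(\theta,\eps^{14})$-coherent.}
\medskip

Let $S\subseteq W'$ with $|S|\ge\eps^{14}|W'|$. By Lemma~\ref{expand}, $|N_{V_k}(S)|\ge\eps^{14}|V_k|$. As $(V_k,A_k)$ is coherent, (3) shows that fewer than $\theta|A_k|$ vertices of $A_k$ are not linked to $S$. Now $N_{A_k}(S)$ is a subset of $V_j$, of size at least $\xi_{j+1}^{20}|V_j|$ by (2). As $(V_j,A_j)$ is coherent, (3) shows that fewer than $\theta|A_j|$ vertices of $A_j$ are not linked to $S$. This proves (4).
\medskip

Apply Lemma~\ref{transfer} in the reverse of $T$, to $W'$ and the sets $A_j,A_k$. We obtain $A_j'\subseteq A_j$ and $A_k'\subseteq A_k$, of at least half the size, such that $(A_k',A_j')$ is $(1/2,\eps^6)$-coherent in $T$.

Let $S'\subseteq A_j'$ and $S\subseteq W'$ have relative size at least $\eps^5$. More than a quarter of $A_k$ is linked to $S'$, and by (4) more than three quarters of $A_k$ are linked to $S$. So some $x\in A_k\subseteq V_j$ is linked to both, and (3) gives a link between $S'$ and $S$. Thus $(A_j',W')$ is $\eps^5$-coherent. Its density is at most $2\theta$, contrary to Lemma~\ref{zoom}.
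\end{proof}

\begin{lemma}\label{miss}
There are constants $\sigma'>0$ and $C'$ with the following property. Let $X,Y$ be the sets of a pair, in either order, and suppose that every vertex of $X$ is linked to at most $\sigma'|Y|$ vertices of $Y$. Then some subset of $X$ of size at least $\eps^{C'}|X|$ has no links to some subset of $Y$ of size at least $\sigma'|Y|$.
\end{lemma}

\begin{proof}
Take $\sigma,C$ from Lemma~\ref{noset}. Let $\sigma'$ be the constant of Lemma~\ref{transfer} for $\tau=\sigma$, and let $C'=C+9$. By symmetry we may assume that $X$ comes first. If the conclusion fails, then $(X,Y)$ is $(\eps^{C'},\sigma')$-coherent. Lemma~\ref{transfer} with $Y_1=Y_2=Y$ then gives an $(\eps^C,\sigma)$-coherent set, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{small}}

We keep the assumptions of Section~\ref{secmin} and derive a contradiction. Put $M=1280$, $\gamma=1/200$ and $\lambda=\min(\lambda_0,\sigma'/4)$. By Lemma~\ref{smooth}, $T$ has a $\lambda$-smooth sequence of $2K$ sets of linear size, where $K$ is a large constant. Call the sets in even positions {\em blocks}. Any three sets in odd positions form a frame.

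Let $G$ be a block, and let $\mathcal A$ be a family of $M+1$ other blocks. A set $Z\subseteq G$ is {\em $\mathcal A$-thin} if $|N_A(Z)|\le|A|/4$ for every $A\in\mathcal A$. We say that $(G,\mathcal A)$ {\em reaches} a further block $B$ if at least an eighth of $B$ is covered by disjoint sets of size at least $\eps^\gamma|B|$, each contained in $N_B(Z)$ for some $\mathcal A$-thin $Z$. Looking for a set that covers part of one block and misses most of the others is an idea from \cite{PP1}.

\begin{claim}\label{reach}
There is a constant $L$, independent of $K$, with the following property. If $\mathcal A_0,\dots,\mathcal A_L$ are disjoint families of $M+1$ blocks other than $G$, then for some $i<L$ the pair $(G,\mathcal A_i)$ reaches a block of $\mathcal A_{i+1}$.
\end{claim}

\begin{proof}
Let $X\subseteq G$ with $|X|\ge|G|/2$. While the current subset of $G$ is linked to more than a quarter of some $A\in\mathcal A_0$, apply Lemma~\ref{miss} to this subset and its linked vertices in $A$. The hypothesis holds because $\lambda\le\sigma'/4$. After at most $4(M+1)/\sigma'$ steps we have an $\mathcal A_0$-thin subset of $X$ of size at least $\eps^{C''}|G|$, where $C''$ is independent of $K$. Repeating this, we find $G_0\subseteq G$ with $|G_0|\ge|G|/2$ that is the union of at most $\eps^{-C''}$ sets that are $\mathcal A_0$-thin.

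Suppose that $(G,\mathcal A_i)$ reaches no block of $\mathcal A_{i+1}$. For $B\in\mathcal A_{i+1}$, take a maximal family of sets as in the definition of reaching. Its union has size less than $|B|/8$, and every $\mathcal A_i$-thin set is linked to fewer than $\eps^\gamma|B|$ vertices of $B$ outside this union. So any union of at most $\lfloor\eps^{-\gamma}/8\rfloor$ sets that are $\mathcal A_i$-thin is $\mathcal A_{i+1}$-thin.

Put $L=\lceil2C''/\gamma\rceil$. If the claim fails, then grouping the thin sets $L$ times shows that $G_0$ itself is $\mathcal A_L$-thin. This is impossible, since $T$ is $\eps$-coherent.
\end{proof}

\begin{claim}\label{chain}
After possibly reversing $T$, there are blocks
$$A_0,G_1,A_1,G_2,\dots,G_{40},A_{40},B$$
in this order, sets $Z_s\subseteq G_s$, and a set $W\subseteq B$ with $|W|\ge\eps^{1/4}|T|$, such that for each $s$ every vertex of $W$ is linked to $Z_s$, and at most a quarter of each $A_i$ is linked to $Z_s$.
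\end{claim}

\begin{proof}
Consider a set of $M+3$ blocks and $1\le s\le M$. Let $B$ be the last block, let $G$ be the $(s+1)$st of the others, and let $\mathcal A$ consist of the rest. Call the set {\em $(s,+)$-good} if $(G,\mathcal A)$ reaches $B$. Define {\em $(s,-)$-good} in the same way, with $B$ the first block. By Ramsey's theorem we may keep only $(L+2)(M+1)$ blocks, chosen so that each of these $2M$ properties holds for all sets of $M+3$ blocks or for none.

Fix $s$. Apply Claim~\ref{reach} to families $\mathcal A_i$ that each have $s$ blocks before $G$ and $M+1-s$ after it, with $\mathcal A_{i+1}$ further from $G$ than $\mathcal A_i$ on both sides. It follows that all sets are $(s,+)$-good or all are $(s,-)$-good. So, after possibly reversing $T$, the sign is $+$ for $M/2=640$ values of $s$.

Take blocks $A_0',G_1',A_1',\dots,G_M',A_M',B$ in this order, and let $\mathcal A=\{A_0',\dots,A_M'\}$. For each of the $640$ values of $s$, the pair $(G_s',\mathcal A)$ reaches $B$, by means of a family $\mathcal F_s$ of at most $\eps^{-\gamma}$ sets. On average a vertex of $B$ is covered by at least $80$ of these families, so at least a sixteenth of $B$ is covered by at least $40$. Hence there are $s_1<\dots<s_{40}$ such that a constant fraction of $B$ is covered by all of $\mathcal F_{s_1},\dots,\mathcal F_{s_{40}}$.

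Since $40\gamma=1/5$, we can choose one member of each of these families so that their intersection $W$ has size at least $\eps^{1/4}|T|$. Take $G_i=G'_{s_i}$ with the corresponding thin set $Z_i$, and take $A_0=A_0'$ and $A_i=A'_{s_i}$.
\end{proof}

Delete from each $A_s$ the vertices linked to $Z_s$ or $Z_{s+1}$, where these are defined. At least half of $A_s$ remains. Lemma~\ref{frame}, with $b\in Z_s$ and a frame from the odd positions, gives the following.

\medskip\noindent
(5) {\em Let $x\in A_{s-1}$, $x'\in A_s$ and $y\in W$. If $xy$ and $xx'$ are links, then $x'y$ is a link.}
\medskip

Any two sets of size at least $\sqrt\eps|T|$ form a $\sqrt\eps$-coherent pair. Use Lemma~\ref{expand} to shrink $A_{19},A_{18},\dots,A_0,W$ in turn, each against the set treated just before it, starting with $A_{19}$ against $A_{20}$. Shrink $A_{21},\dots,A_{40}$ in the same way, starting with $A_{21}$ against $A_{20}$. Now consider the two sequences
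$$W,A_0,\dots,A_{19}\qquad\text{and}\qquad A_{40},\dots,A_{21}.$$
In each, a subset of relative size $\rho$ of one term is linked to a fraction at least $\min(\rho\eps^{-1/3},1/2)$ of the next.

Let $S\subseteq W$ and $S'\subseteq A_{40}$ have relative size at least $\eps^5$. Following links along the two sequences, we get from $S$ to at least half of $A_{19}$, and from $S'$ to at least half of $A_{21}$. Some vertex of $A_{20}$ is linked to both of these halves. So there is a path of links $y,x_0,x_1,\dots,x_{40}$ with $y\in S$, $x_s\in A_s$ and $x_{40}\in S'$. By (5), applied forty times, $x_{40}y$ is a link.

Thus $(A_{40},W)$ is $\eps^5$-coherent. Its density is at most $4\lambda\le1/2$, contrary to Lemma~\ref{zoom}. This proves Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{small}]
The first statement follows from Theorem~\ref{known}(i), Lemma~\ref{H6}, and Theorem~\ref{main} applied to $P_7^-$.

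For the second, by Theorem~\ref{known}(ii) we may assume that the backedges are $ad,ae,be$ with $a<b<d<e$. Deleting the vertices before $a$ and after $e$ leaves a subtournament of some $H(\pi,r)$, which has the property. It remains to see that adding a vertex $v$ adjacent to all others, or from all others, preserves the property. Suppose that $v$ is adjacent to all other vertices of $H'$. An $H'$-free tournament on $n$ vertices has a vertex with at least $(n-1)/2$ outneighbors, and these induce an $(H'\setminus v)$-free tournament. So $H'$ has the property if $H'\setminus v$ does. The other case is symmetric.
\end{proof}

\section{Proof of Theorem \ref{counter}}

We construct tournaments whose backedges form a partial order that is locally like a tree. Comparability graphs were used to avoid large complete and anticomplete pairs by Fox \cite{Fox}, and graphs of large girth were used for tournaments in \cite{PP10}.

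\begin{lemma}\label{host}
For every $\eps>0$ there is an $\eps$-coherent tournament $T$ with an ordering $<$ such that the following hold. Write $x\prec y$ if $x<y$ and $xy$ is a backedge. Then $\prec$ is a partial order, and

\medskip\noindent
$(\diamond)$ if $p,p'$ have a common upper bound, $q,q'$ have a common lower bound, $p\preceq q'$ and $p'\preceq q$, then $p\preceq q$ or $p'\preceq q'$.
\end{lemma}

\begin{proof}
Let $\Delta=24/\eps^2$, choose $K$ with $\Delta^K/K!\le1/100$, and let $n$ be large. Take a random graph on $\{1,\dots,n\}$ with edge probability $\Delta/n$. The expected number of increasing paths with $k$ edges is at most $n\Delta^k/k!$. The expected number of cycles of length at most $6K$ is bounded. So some outcome has all of the following properties:
\begin{itemize}
\item there are at most $10e^\Delta n$ increasing paths;
\item there are at most $n/10$ increasing paths with $K$ edges, and at most $n/10$ cycles of length at most $6K$;
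\item whenever $D\times E$ contains at least $\eps^2n^2/8$ pairs $(x,y)$ with $x<y$, one of these pairs is an edge.
\end{itemize}
Indeed, the first two follow from Markov's inequality, and the last fails with probability at most $4^ne^{-3n}$.

Delete a vertex from each path and cycle in the second item, and call the resulting graph $F$. Let $T$ be the tournament on $V(F)$ in which $x<y$ form a backedge exactly when $F$ has an increasing path from $x$ to $y$. Then $\prec$ is a partial order.

Suppose that $D\To E$ with $|D|,|E|\ge\eps|T|\ge\eps n/2$. Every pair $(x,y)\in D\times E$ with $y<x$ is a backedge, so there are at most $10e^\Delta n$ such pairs. By the third item, some pair $(x,y)\in D\times E$ with $x<y$ is an edge of $F$. Its arc goes from $y$ to $x$, a contradiction. So $T$ is $\eps$-coherent.

The hypothesis of $(\diamond)$ is witnessed by six increasing paths. Together they have fewer than $6K$ edges, so their union is a forest. In this forest let $\mathrm{Up}(x)$ and $\mathrm{Down}(x)$ be the subtrees reached from $x$ by increasing and by decreasing paths. Cyclically consecutive terms of
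$$\mathrm{Up}(p),\ \mathrm{Up}(p'),\ \mathrm{Down}(q),\ \mathrm{Down}(q')$$
intersect. The intersection graph of a family of subtrees of a forest is chordal \cite{Gav}. So $\mathrm{Up}(p)$ meets $\mathrm{Down}(q)$, or $\mathrm{Up}(p')$ meets $\mathrm{Down}(q')$. This proves $(\diamond)$.
\end{proof}

Let $\pi$ be a permutation of $\{1,\dots,n\}$ in which every monotone subsequence has length less than $(n-4)/8$. For $n=81$ we may take nine decreasing runs of nine consecutive numbers, arranged in increasing order; a monotone subsequence then has length at most nine. Let $H$ be the tournament with ordering
$$u_1,\dots,u_n,\ v_{\pi(1)},\dots,v_{\pi(n)},\ w_1,\dots,w_n$$
and backedges $u_iv_i$ and $v_iw_i$ for $1\le i\le n$. It suffices to show that every tournament $T$ from Lemma~\ref{host} is $H$-free. Suppose that $H$ is a subtournament of $T$. From now on $<$ refers to the ordering of $T$.

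If $u_i<v_i<w_i$, then $u_i\prec v_i\prec w_i$, and so $u_i\prec w_i$. This is impossible, as $u_i$ is adjacent to $w_i$. So for every $i$ we have $v_i<u_i$ or $w_i<v_i$. The subtournament on the $v$'s and $w$'s has the same form as that on the $u$'s and $v$'s, with $\pi$ replaced by $\pi^{-1}$. We may therefore assume that $J=\{i:v_i<u_i\}$ has at least $n/2$ elements.

For $i\in J$, the vertices $v_i$ and $u_i$ are incomparable. For $i\ne j$, we have $v_i\prec u_j$ if and only if $v_i<u_j$. Choose $l\in J$ with $v_l$ earliest and $k\in J$ with $u_k$ latest, and let $J'=J\setminus\{k,l\}$. Then $v_l\prec u_i$ and $v_i\prec u_k$ for all $i\in J'$.

\begin{claim}
The intervals $[v_i,u_i]$, for $i\in J'$, are pairwise disjoint.
\end{claim}

\begin{proof}
Otherwise $v_i\prec u_j$ and $v_j\prec u_i$ for some distinct $i,j\in J'$. This contradicts $(\diamond)$ with $(p,p',q,q')=(v_i,v_j,u_i,u_j)$ and the bounds $u_k$ and $v_l$.
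\end{proof}

Order $J'$ by the positions of these intervals. Then $v_i\prec u_j$ whenever $i$ is earlier than $j$.

\begin{claim}
Let $i\in J'$. Either $u_i\prec u_j$ for all later $j\in J'$ or for none. Either $v_j\prec v_i$ for all earlier $j\in J'$ or for none.
\end{claim}

\begin{proof}
Let $j,j'$ be later than $i$, and suppose that $u_i\prec u_j$. Apply $(\diamond)$ with $(p,p',q,q')=(v_i,u_i,u_i,u_{j'})$ and the bounds $u_j$ and $v_l$. Since $v_i\not\preceq u_i$, we get $u_i\prec u_{j'}$.

Let $j,j'$ be earlier than $i$, and suppose that $v_j\prec v_i$. Apply $(\diamond)$ with $(p,p',q,q')=(v_{j'},v_i,v_i,u_i)$ and the bounds $u_k$ and $v_j$. We get $v_{j'}\prec v_i$.
\end{proof}

The claim divides $J'$ into four classes, and one of them has at least $(n-4)/8$ elements. On this class, the transitive order of the $u_i$ in $H$ is the order of $J'$ or its reverse, and the same is true of the $v_i$. So the class forms a monotone subsequence of $\pi$, a contradiction. This proves Theorem~\ref{counter}.

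\end{document}
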